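\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BigOh}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Extremal quasimodular forms]%
{Eventual positivity of the coefficients of extremal quasimodular forms
  by variation of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  P.~J.~Grabner proved that the normalised extremal quasimodular forms of
  depth between $1$ and $4$, other than $E_2$, have only finitely many
  non-positive Fourier coefficients. We give a short proof, which treats the
  four depths together and needs no explicit recursions. The theorem depends
  on the sign of a single constant. We let the weight vary over the
  non-negative reals and use a Wronskian inequality to rule out a change of
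  sign. This leaves five forms of weight at most $12$, which are checked by
  hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A quasimodular form is called \emph{extremal} if it vanishes at $i\infty$ to
the highest order that its weight and depth allow. The notion is due to
M.~Kaneko and M.~Koike \cite{KK}, who conjectured that in depths $1$ to $4$
these forms, suitably normalised and with the exception of $E_2$, have positive
Fourier coefficients. P.~J.~Grabner \cite{G2} proved this up to finitely many
coefficients of each form. Later S.~Lee settled the full conjecture in depth
$1$ \cite{L1} and obtained positivity on the imaginary axis in depth $2$
\cite{L2}. We know of no proof covering depths $3$ and $4$ besides the one in
\cite{G2}.

All these proofs use explicit recursions in the weight, which were worked out
in \cite{G1} for each depth and each residue class of the weight. In depth $4$
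the recursions contain polynomials of degree $17$ found by computer algebra.
Here we prove Grabner's theorem without computing them. Linear algebra shows
that the operators behind the recursions exist for every real weight $s\geq0$
and depend continuously on $s$. The one number attached to them that matters
never vanishes, so its sign can be read off at $s=0$. Both facts follow from
the same inequality for Wronskians. Apart from textbook material on
quasimodular forms and on the Frobenius method, everything we use is proved
below.

\section{Notation and preliminary results}\label{sec:prelim}
We fix $r\in\{1,2,3,4\}$ for the whole paper. Our reference for modular and
quasimodular forms is \cite{Z}.

\subsection{Modular forms}
Let $\HH$ be the upper half plane, $q=e^{2\pi iz}$, and
$\Gamma=\mathrm{SL}(2,\mathbb Z)$. We write $\M_w$ for the space of holomorphic
modular forms of weight $w$ on $\Gamma$, and
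\begin{equation*}
  E_k=1-\frac{2k}{B_k}\sum_{n=1}^\infty\sigma_{k-1}(n)q^n\quad(k=2,4,\ldots),
  \qquad\Delta=\sum_{n=1}^\infty\tau(n)q^n
\end{equation*}
for the Eisenstein series and the discriminant. For real $k$ the Serre
derivative and its iterates are
\begin{equation*}
  \partial_k=D-\frac k{12}E_2,\qquad
  \partial_k^\ell=\partial_{k+2\ell-2}\cdots\partial_{k+2}\partial_k,
  \qquad\text{where }D=\frac1{2\pi i}\frac d{dz}.
\end{equation*}

For a holomorphic function $u$ on $\HH$ let $\ord u$ be the supremum of all
real $\lambda$ such that $u=\BigOh(|q|^\lambda)$ as $\Im z\to\infty$ in every
vertical strip. Non-zero polynomials in $z$ have order $0$, and Cauchy's
estimate gives $\ord Du\geq\ord u$.

For real $k$ and
$\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma$ put
$(u|_k\gamma)(z)=(cz+d)^{-k}u(\gamma z)$, using any branch of $\log(cz+d)$. An
\emph{invariant space of weight $k$} is a finite dimensional space of
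holomorphic functions on $\HH$ which is stable under all the maps
$u\mapsto u|_k\gamma$. This notion does not depend on the branches.

A \emph{modular differential operator} of weight $j$ is an operator
\begin{equation}\label{eq:L}
  L=\sum_{\ell\geq0}h_\ell\,\partial_k^\ell,\qquad h_\ell\in\M_{j-2\ell}.
\end{equation}
The transformation law
\begin{equation}\label{eq:E2}
  E_2|_2\gamma=E_2+\frac{6c}{\pi i(cz+d)}
\end{equation}
gives $\partial_k(u|_k\gamma)=(\partial_ku)|_{k+2}\gamma$, and hence
$L(u|_k\gamma)=(Lu)|_{k+j}\gamma$. So if $U$ is invariant of weight $k$, then
$U\cap\ker L$ and $LU$ are invariant of weights $k$ and $k+j$.

Expanding $L$ in powers of $D$ and putting $q=0$ in the coefficients yields an
operator $p_L(D)$, where
\begin{equation*}
  p_L(x)=\sum_{\ell\geq0}h_\ell(i\infty)\pi_\ell(x),\qquad
  \pi_\ell(x)=\prod_{t=0}^{\ell-1}\Bigl(x-\frac{k+2t}{12}\Bigr),
\end{equation*}
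is the \emph{indicial polynomial} of $L$. Thus
$Lq^\lambda=q^\lambda(p_L(\lambda)+\BigOh(q))$, and for a polynomial $P(z)$
\begin{equation}\label{eq:gain}
  \ord(u-P)\geq1\ \text{ and }\ p_L(D)P=0\quad\Longrightarrow\quad
  \ord Lu\geq1.
\end{equation}

Our main tool is a version of G.~Mason's Wronskian inequality \cite{M}. It was
applied to quasimodular forms by F.~Pellarin \cite{P} and in \cite{G1}.

\begin{prop}\label{prop:W}
  Let $w$ be real, and let $U$ be an invariant space of weight $w-r$ with basis
  $u_1,\ldots,u_\nu$, where $1\leq\nu\leq r+1$. If $\ord u_t\geq\lambda_t$ for
  all $t$, then
  \begin{equation*}
    12(\lambda_1+\cdots+\lambda_\nu)\leq\nu w.
  \end{equation*}
  For $\nu\leq r$ the right hand side can be replaced by $\nu(w-1)$.
\end{prop}
\begin{proof}
  The Wronskian
  \begin{equation*}
    W=\det\bigl(\partial_{w-r}^{\ell-1}u_t\bigr)_{\ell,t=1}^\nu
     =\det\bigl(D^{\ell-1}u_t\bigr)_{\ell,t=1}^\nu
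  \end{equation*}
  is not identically zero, and $\ord W\geq\lambda_1+\cdots+\lambda_\nu$. It
  suffices to show $12\ord W\leq\kappa$ for $\kappa=\nu(w-r+\nu-1)$.

  Since $U$ is invariant, $W|_\kappa\gamma$ is a constant multiple of $W$. The
  holomorphic function $F=W\Delta^{-\kappa/12}$ therefore satisfies
  $|F(\gamma z)|=\chi(\gamma)|F(z)|$ with a homomorphism
  $\chi:\Gamma\to\mathbb R_{>0}$. As $\Gamma$ is generated by elements of finite
  order, $\chi=1$. If $12\ord W>\kappa$, then $|F|$ tends to $0$ at the cusp of
  the fundamental domain and so attains a maximum on $\HH$. The maximum
  principle then gives $F=0$, a contradiction.
\end{proof}

\subsection{Quasimodular forms}
The space $\QM_w^r$ of quasimodular forms of weight $w$ and depth at most $r$
consists of the functions
\begin{equation*}
  f=\sum_{\ell=0}^rh_\ell E_2^\ell,\qquad h_\ell\in\M_{w-2\ell}.
\end{equation*}
By \eqref{eq:E2} such a function satisfies
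\begin{equation}\label{eq:translate}
  f|_{w-r}\gamma=\sum_{\ell=0}^rh_\ell\cdot(cz+d)^{r-\ell}
  \Bigl((cz+d)E_2+\frac{6c}{\pi i}\Bigr)^\ell.
\end{equation}
This is a homogeneous polynomial of degree $r$ in $(c,d)$. Hence the functions
\eqref{eq:translate} span an invariant space $U_f$ of weight $w-r$ and
dimension at most $r+1$. It contains $f$, and all its elements have order
$\geq0$.

From $DE_2=(E_2^2-E_4)/12$ we get, for $h\in\M_{w-2\ell}$,
\begin{equation*}
  \partial_{w-r}(hE_2^\ell)=(\partial_{w-2\ell}h)E_2^\ell
  -\frac\ell{12}hE_4E_2^{\ell-1}+\frac{r-\ell}{12}hE_2^{\ell+1}.
\end{equation*}
So $\partial_{w-r}$ maps $\QM_w^r$ to $\QM_{w+2}^r$, as observed in \cite{KK},
and an operator \eqref{eq:L} with $k=w-r$ maps $\QM_w^r$ to $\QM_{w+j}^r$.

Regarding a quasimodular form as a polynomial in $E_2,E_4,E_6$, we define
\begin{equation*}
  \beta(f)=\frac{\partial f}{\partial E_2}(i\infty).
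\end{equation*}
The commutator $[\partial/\partial E_2,D]$ multiplies forms of weight $w$ by
$w/12$. Indeed, it is a derivation, and for the three generators this follows
from Ramanujan's identities. For $f$ of weight $w$ we obtain
\begin{equation}\label{eq:betaD}
  \beta(Df)=\frac w{12}f(i\infty),\qquad
  \beta(\partial_{w-r}f)=-\frac{w-r}{12}\beta(f)+\frac r{12}f(i\infty).
\end{equation}
For an operator \eqref{eq:L} with $k=w-r$ this gives
\begin{equation}\label{eq:betaL}
  \beta(Lf)=p_L(0)\beta(f)+\frac r{12}\,p_L'(0)f(i\infty),
\end{equation}
first for $L=\partial_{w-r}^\ell$ by induction on $\ell$, and then in general
by linearity.

The next proposition is the reduction on which the proof in \cite{G2} is based
as well. Hecke's elementary bound for cusp forms is enough for it.

\begin{prop}\label{prop:asymp}
  Let $w\geq4$, and let $f=\sum_{n\geq1}a(n)q^n\in\QM_w^r$ vanish at $i\infty$.
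  Then, as $n\to\infty$,
  \begin{equation*}
    a(n)=-\frac{24\beta(f)}{B_{w-2}}\,n\sigma_{w-3}(n)+\BigOh(n^{w-3}\log n).
  \end{equation*}
\end{prop}
\begin{proof}
  Every quasimodular form of weight $w$ is a linear combination of the forms
  $D^\ell E_{w-2\ell}$ with $0\leq\ell<w/2$ and of forms $D^\ell h$ with $h$ a
  cusp form of weight $w-2\ell$; see \cite[Proposition~20]{Z}. Since
  $f(i\infty)=0$, the form $E_w$ does not occur in $f$. By \eqref{eq:betaD},
  $\beta$ vanishes on all these forms except $DE_{w-2}$, where it takes the
  value $(w-2)/12$. So $DE_{w-2}$ occurs with the factor $12\beta(f)/(w-2)$,
  and this yields the main term.

  The Eisenstein terms with $\ell\geq2$ contribute $\BigOh(n^{w-\ell-1}\log n)$.
  Cusp forms are present only for $w\geq12$, and by Hecke's bound they
  contribute $\BigOh(n^{w/2})$.
\end{proof}

For even $w\geq0$ we put $\mu(w)=\dim\QM_w^r-1$. Then
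\begin{equation}\label{eq:dim}
  \mu(w)=\Bigl\lfloor\frac{(r+1)w}{12}\Bigr\rfloor-
  \begin{cases}
    1&\text{if }r=4\text{ and }w\equiv10\pmod{12},\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
This is checked directly for $w\leq10$, and both sides grow by $r+1$ when $w$
grows by $12$.

\section{Extremal quasimodular forms}\label{sec:extremal}
Extremal forms of depth at most $4$ are well defined by the following result
from \cite{P} and \cite{G1}. We include the proof, since it is short.

\begin{prop}\label{prop:unique}
  For every even $w\geq0$ the largest order of a non-zero element of $\QM_w^r$
  is $\mu(w)$. There is exactly one $g_w\in\QM_w^r$ of the form
  $g_w=q^{\mu(w)}(1+\BigOh(q))$, and its coefficients are real.
\end{prop}
\begin{proof}
  For $0\neq f\in\QM_w^r$, Proposition~\ref{prop:W} applied to $U_f$ gives
  $12\ord f\leq(r+1)w$. By \eqref{eq:dim} this means $\ord f\leq\mu(w)$, unless
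  $r=4$ and $12\ord f=5w-2$. In that case $\dim U_f=5$, because $5w-2>4(w-1)$.
  The translation $z\mapsto z+1$ acts unipotently on $U_f$ by
  \eqref{eq:translate}, and its conjugates generate $\Gamma$. Hence $\Gamma$
  acts with determinant $1$, and the Wronskian $W$ of $U_f$ lies in $\M_{5w}$.
  But then $W\Delta^{-\ord f}\in\M_2=\{0\}$, which is impossible.

  Thus the map sending $f$ to its first $\mu(w)+1$ coefficients is injective,
  and so bijective. Finally, $\QM_w^r$ has a basis with real coefficients.
\end{proof}

We call $g_w$ the \emph{normalised extremal form} in $\QM_w^r$. The positivity
conjecture \cite[Conjecture~2]{KK} predicts that all its coefficients from
$q^{\mu(w)}$ on are positive, provided that $w\geq4$. The forms $g_0=1$ and
$g_2=E_2$ plainly have to be left out, here as in \cite{G2}. We shall prove
Grabner's result \cite[Theorem~1]{G2} in the following form.

\begin{theorem}\label{thm:main}
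  Let $1\leq r\leq4$ and let $w\geq4$ be even. Then the $n$-th Fourier
  coefficient of $g_w$ is positive for all sufficiently large $n$. More
  precisely, unless $(r,w)=(1,4)$, in which case $g_w=E_4$, this coefficient
  equals
  \begin{equation*}
    A\,n\sigma_{w-3}(n)+\BigOh(n^{w-3}\log n)
  \end{equation*}
  with a constant $A>0$ depending on $r$ and $w$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For $w\geq4$ and $(r,w)\neq(1,4)$ we have $\mu(w)\geq1$. Moreover,
$n\sigma_{w-3}(n)\geq n^{w-2}$, and $B_{w-2}$ has the sign $(-1)^{w/2}$. By
Proposition~\ref{prop:asymp} it is therefore enough to show that
\begin{equation}\label{eq:goal}
  (-1)^{w/2-1}\beta(g_w)>0\qquad\text{whenever }\mu(w)\geq1.
\end{equation}
We do this by induction on $w$, after three preparatory steps:
\begin{itemize}
\item we check \eqref{eq:goal} for a few small weights $j$;
\item we place the forms $g_s$ with $12\mid(r+1)s$ in a family $f_s$ indexed by
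  all real $s\geq0$;
\item we follow the operator that turns $g_s$ into $g_{s+j}$ along this family
  down to $s=0$, where it turns $1$ into $g_j$.
\end{itemize}

\subsection{Small weights}\label{sec:small}
Let $N$ be the least positive even integer with $12\mid(r+1)N$. The following
table defines a set $J$ of weights and lists the numbers
$e_j=(r+1)j-12\mu(j)$ for $j\in J$.
\begin{equation*}
  \begin{array}{c|c|c|c|c}
    r&1&2&3&4\\\hline
    N&6&4&6&12\\
    J&6&4&4,\,6&4,\,6,\,8,\,12\\
    e_j&0&0&4,\,0&8,\,6,\,4,\,0
  \end{array}
\end{equation*}
For all $j\in J$ we have
\begin{equation}\label{eq:e}
  \mu(j)\geq1,\qquad e_j<12,\qquad e_j\leq j+r.
\end{equation}

For $\ell\geq1$ the series $\sum_{n\geq1}n^\ell\sigma_{k-1}(n)q^n$ is a
multiple of $D^\ell E_k$. It has weight $k+2\ell$, and its depth is $\ell$ for
$k\geq4$ and $\ell+1$ for $k=2$. So each line of the next table defines an
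element $\sum_{n\geq1}a(n)q^n$ of $\QM_j^r$. We omit the argument $n$ of
$\sigma_k$ and $\tau$.
\begin{equation*}
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{c|c|l|l}
    j&r&a(n)&\text{leading term}\\\hline
    4&2,3,4&n\sigma_1&q\\
    6&1&n\sigma_3&q\\
    6&3,4&n\sigma_3-n^2\sigma_1&6q^2\\
    8&4&2n\sigma_5-7n^2\sigma_3+5n^3\sigma_1&240q^3\\
    12&4&72n\sigma_9-590n^2\sigma_7+1500n^3\sigma_5&48988800q^5\\
      &&\qquad{}-1125n^4\sigma_3+143\tau&
  \end{array}
\end{equation*}
To verify the last column one inserts the following values.
\begin{equation*}
  \begin{array}{c|rrrrrr}
    n&\sigma_1&\sigma_3&\sigma_5&\sigma_7&\sigma_9&\tau\\\hline
    1&1&1&1&1&1&1\\
    2&3&9&33&129&513&-24\\
    3&4&28&244&2188&19684&252\\
    4&7&73&1057&16513&262657&-1472\\
    5&6&126&3126&78126&1953126&4830
  \end{array}
\end{equation*}
Each leading term is a positive multiple of $q^{\mu(j)}$, so each of the five
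series is a positive multiple of $g_j$. In each of them $n\sigma_{j-3}$ carries
a positive factor. Comparison with Proposition~\ref{prop:asymp} proves
\eqref{eq:goal} for $w\in J$.

\subsection{Real weights}\label{sec:real}
Let $s\geq0$ be real, and put
\begin{equation*}
  \lambda=\lambda(s)=\frac{(r+1)s}{12}.
\end{equation*}
For $k=s-r$ the roots of $\pi_{r+1}$ add up to $\lambda$. The polynomial
$x^r(x-\lambda)-\pi_{r+1}(x)$ thus has degree less than $r$. We write it as
$\sum_{\ell<r}b_\ell(s)\pi_\ell(x)$, where the $b_\ell$ are real polynomials in
$s$. Then
\begin{equation*}
  K_s=\partial_{s-r}^{r+1}
  +\sum_{\ell=0}^{r-1}b_\ell(s)E_{2r+2-2\ell}\,\partial_{s-r}^\ell
\end{equation*}
is a modular differential operator of weight $2r+2$ with indicial polynomial
$x^r(x-\lambda)$. For $N\mid s$ these are the operators of \cite{KK} and
\cite{G1}. In depth $1$ the weight was already treated as an indeterminate in
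\cite[Section~3]{P}.

The solutions of $K_su=0$ on $\HH$ form an invariant space $V_s$ of weight
$s-r$ and dimension $r+1$. In the variable $q$ the equation has a regular
singularity at $0$ with exponents $\lambda,0,\ldots,0$. The Frobenius method
(see \cite[Chapter~4]{CL}) gives the following facts.
\begin{itemize}
\item Every element of $V_s$ has order $\geq0$.
\item There is a unique solution
  $f_s=q^\lambda\bigl(1+\sum_{n\geq1}a_s(n)q^n\bigr)$. The recursion for
  $a_s(n)$ only requires a division by $(\lambda+n)^rn$. Hence every $a_s(n)$
  is a real continuous function of $s\in[0,\infty)$.
\item For $s>0$ there is a solution $u_s$ with $\ord(u_s-1)\geq1$. It is a
  power series in $q$, to which a multiple of $zf_s$ is added if $\lambda$ is
  an integer. Since $\lambda>0$, it is linearly independent of $f_s$.
\end{itemize}

The next proposition is known from \cite{KK} for $r\leq2$ and from \cite{G1}
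for $r\leq4$. We prove it by comparing orders of vanishing, as is done for
$r=1$ in \cite{P}.

\begin{prop}\label{prop:ode}
  If $s\geq0$ is a multiple of $N$, then $f_s=g_s$. In particular $f_0=1$.
\end{prop}
\begin{proof}
  Here $\mu(s)=\lambda$, so we have to show $K_sg_s=0$. By
  \eqref{eq:translate}, each $g_s|_{s-r}\gamma$ is the sum of a function of
  order $\geq1$ and a polynomial in $z$ of degree at most $r$, in which $z^r$
  has the coefficient $c^rg_s(i\infty)$. This coefficient is $0$ unless
  $\lambda=0$. In both cases $D^r(D-\lambda)$ annihilates the polynomial. By
  \eqref{eq:gain} all elements of $U=K_sU_{g_s}$ have order $\geq1$. Also
  $\ord K_sg_s\geq\lambda+1$, as $\lambda$ is a root of the indicial
  polynomial.

  Suppose that $K_sg_s\neq0$, and extend it to a basis of $U$, with $\nu$
  elements, say. Proposition~\ref{prop:W} with $w=s+2r+2\leq s+10$ gives
  \begin{equation*}
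    12(\lambda+\nu)\leq\nu(s+10)\leq12\lambda+10\nu,
  \end{equation*}
  which is absurd.
\end{proof}

\subsection{Raising the weight}\label{sec:raise}
Fix $j\in J$ and put $m=\mu(j)$. For real $s\geq0$ consider the operators
\begin{equation}\label{eq:Lj}
  L=\sum_{\ell=0}^rh_\ell\,\partial_{s-r}^\ell,\qquad
  (h_0,\ldots,h_r)\in H=\bigoplus_{\ell=0}^r\M_{j-2\ell}.
\end{equation}
The space $H$ has dimension $m+1$ and does not depend on $s$.

\begin{prop}\label{prop:key}
  Let $L\neq0$ be as in \eqref{eq:Lj}, and assume $\ord Lf_s\geq\lambda+m$.
  Then
  \begin{enumerate}
  \item[(a)] $\ord Lf_s=\lambda+m$;
  \item[(b)] $p_L(0)\neq0$, provided that $s>0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  As $L$ involves at most $r$ derivatives, the invariant space $V_s\cap\ker L$
  has dimension $\nu\leq r$. If it contained $f_s$, Proposition~\ref{prop:W}
  would give $(r+1)s\leq\nu(s-1)$ with $\nu\geq1$, which is false. Hence
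  $Lf_s\neq0$.

  Put $w=s+j$. The space $U=LV_s$ is invariant of weight $w-r$, its dimension
  is at most $r+1$, and its elements have order $\geq0$. We have
  \begin{equation}\label{eq:count}
    12(\lambda+m)=(r+1)w-e_j.
  \end{equation}
  Since $e_j<12$, Proposition~\ref{prop:W} shows that the orders of linearly
  independent elements of $U$ add up to less than $\lambda+m+1$. Applied to
  the single element $Lf_s$, which is $q^\lambda$ times a power series in $q$,
  this proves (a).

  Now let $s>0$. If $\dim U\leq r$, then Proposition~\ref{prop:W} and
  \eqref{eq:count} give $(r+1)w-e_j\leq r(w-1)$, that is, $e_j\geq s+j+r$. This
  contradicts \eqref{eq:e}. So $L$ is injective on $V_s$, and $Lf_s$ and $Lu_s$
  are linearly independent. It follows that $\ord Lu_s<1$, and \eqref{eq:gain}
  with $P=1$ shows $p_L(0)\neq0$.
\end{proof}

\begin{prop}\label{prop:sign}
  Let $j\in J$, and let $s$ be a positive multiple of $N$. Then
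  $\beta(g_{s+j})$ is a positive multiple of $(-1)^{j/2}\beta(g_s)$.
\end{prop}
\begin{proof}
  At first let $s\geq0$ be any real number. Consider the linear map
  $H\to\mathbb C^{m+1}$ which sends $(h_0,\ldots,h_r)$ to the coefficients of
  $q^\lambda,\ldots,q^{\lambda+m}$ in $Lf_s$. It is injective by
  Proposition~\ref{prop:key}(a), hence bijective. In the basis of $H$ given by
  monomials in $E_4$ and $E_6$, its matrix is real and continuous in $s$. So
  there is a unique operator $L_s$ of the form \eqref{eq:Lj} with
  \begin{equation*}
    L_sf_s=q^{\lambda+m}(1+\BigOh(q)),
  \end{equation*}
  and its coordinates in $H$ are real and continuous in $s\in[0,\infty)$.

  The coefficient of $q^\lambda$ in $L_sf_s$ is $p_{L_s}(\lambda)$, and it
  vanishes because $m\geq1$. Thus
  \begin{equation*}
    p_{L_s}(x)=(x-\lambda)R_s(x),
  \end{equation*}
  where $R_s$ is a real polynomial depending continuously on $s$. For $s>0$ we
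  have $R_s(0)\neq0$ by Proposition~\ref{prop:key}(b). For $s=0$ we have
  $f_0=1\in\QM_0^r$, so $L_0f_0$ lies in $\QM_j^r$ and equals $g_j$. Now
  \eqref{eq:betaL} gives
  \begin{equation*}
    \beta(g_j)=\frac r{12}R_0(0).
  \end{equation*}
  By Section~\ref{sec:small} this number has the sign $(-1)^{j/2-1}$. The
  intermediate value theorem yields
  \begin{equation*}
    (-1)^{j/2-1}R_s(0)>0\qquad\text{for all }s\geq0.
  \end{equation*}

  Finally, let $s$ be a positive multiple of $N$. Then $f_s=g_s$ by
  Proposition~\ref{prop:ode}, and $\lambda+m=\mu(s+j)$ by \eqref{eq:dim}.
  Therefore $L_sg_s=g_{s+j}$. Since $g_s(i\infty)=0$, equation \eqref{eq:betaL}
  becomes $\beta(g_{s+j})=-\lambda R_s(0)\beta(g_s)$.
\end{proof}

\subsection{The induction}
Let $\mu(w)\geq1$, and assume \eqref{eq:goal} for all smaller weights. Write
$w=s+j$ with $N\mid s$ and $2\leq j\leq N$. If $j\in J$, then \eqref{eq:goal}
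follows from Section~\ref{sec:small} for $s=0$, and from
Proposition~\ref{prop:sign} and the induction hypothesis for $s>0$.

Otherwise $j=2$, or $(r,j)$ is $(1,4)$ or $(4,10)$. In these cases
\eqref{eq:dim} gives $\mu(w-2)=\mu(w)\geq1$, and so $w\geq6$. The number
$k=w-2-r$ is positive, since $(r,w)=(4,6)$ is not among these cases. Moreover,
$\mu(w)\geq\lfloor w/6\rfloor>k/12$. Comparing leading terms we find
$\partial_kg_{w-2}=(\mu(w)-k/12)g_w$, and \eqref{eq:betaD} gives
\begin{equation*}
  \Bigl(\mu(w)-\frac k{12}\Bigr)\beta(g_w)=-\frac k{12}\beta(g_{w-2}).
\end{equation*}
Hence $\beta(g_w)$ and $\beta(g_{w-2})$ have opposite signs. This completes the
proof of \eqref{eq:goal} and of Theorem~\ref{thm:main}.\qed

\end{document}
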